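\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zbar}{\overline{\mathbb{Z}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\YL}{\mathrm{YL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{Rep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
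\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Fusion Categories of Prime Global Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a complex fusion category of prime global dimension $p$ is pointed, unless $p=5$ and it is the Deligne product of the Fibonacci and Yang--Lee categories. This answers a question going back to Ostrik \cite{Ost19}. Neither a braiding nor a pivotal structure is assumed. The proof computes traces of powers of the twist in a Drinfeld center and turns them into a constraint on formal codegrees. As a further application, we list all fusion categories whose global dimension has prime norm.
\end{abstract}

\section{Introduction}

A fusion category over $\CC$ of prime Frobenius--Perron dimension is pointed \cite[Cor.~8.30]{ENO05}. For the global dimension this is false. The Fibonacci category $\Fib$ and its Galois conjugate $\YL$ have dimensions $(5\pm\sqrt5)/2$, so $\Fib\boxtimes\YL$ has dimension $5$. Ostrik \cite[Ex.~5.1.2]{Ost19} classified the spherical fusion categories of integer dimension at most $5$, which raised the question whether this is the only non-pointed example of prime dimension. Schopieray \cite{Sch21} showed that it is the only one among spherical \emph{braided} categories. Without a braiding there are partial results, see \cite{Sch21}, \cite{Yu21}, but to our knowledge the question has remained open. We answer it here for \emph{all} fusion categories (Theorem \ref{thm:main}).

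The method resembles the use of Bantay's trace \cite{Ban97} by Giorgetti and Rehren \cite{GiRe17}. There, the trace of a self-braiding is computed from modular data, the multiplicities of its eigenvalues are read off, and their integrality and positivity restrict the data. We do the same with the powers of the twist in a Drinfeld center. In dimension $p$, the integrality of indicators allows us to compute the traces of the first $p-1$ powers, and these bound the multiplicity of the eigenvalue $1$. The resulting inequality, together with a bound on the rank, leaves room for just one irrational Frobenius--Perron dimension.

\section{Traces of the twist}

All categories are over $\CC$. We write $\Zbar$ for the ring of algebraic integers and $\zeta_n=e^{2\pi i/n}$, and we refer to \cite{EGNO15} for terminology.

Let $\D$ be a spherical fusion category with global dimension $\delta$ and Grothendieck ring $K(\D)$. The dimensions $d_V$ of its simple objects are nonzero, totally real cyclotomic integers \cite{ENO05}. The center $\Z(\D)$ is modular of dimension $\delta^2$ \cite{Mue03}. We denote by $\Delta$ its set of simple objects, by $d_X$ and $\omega_X$ their dimensions and twists, by $s$ the unnormalized $S$-matrix, and by $N$ the order of the $T$-matrix. Let $F:\Z(\D)\to\D$ be the forgetful functor. We shall use four known results.

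\begin{enumerate}[(A)]
\item \emph{Indicators} \cite[Thm.~5.1]{NgSc07a}, \cite[Thm.~4.1]{NgSc07b}. For $V$ in $\D$ and $j\geq1$, the rotation of $\Hom(\one,V^{\otimes j})$ has order dividing $j$. Its trace is
\begin{equation}\label{eq:indicator}
\nu_j(V)=\frac1\delta\sum_{X\in\Delta}\dim\Hom(F(X),V)\,d_X\,\omega_X^{\,j}.
\end{equation}
\item \emph{Galois symmetry} \cite[Thm.~II]{DLN15}. The entries of $s$ lie in $\QQ(\zeta_N)$. For $a$ prime to $N$, let $\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$. There is a permutation $X\mapsto X^a$ of $\Delta$ such that $\sigma_a(d_X^2/\delta^2)=d_{X^a}^2/\delta^2$ and $\omega_{X^a}=\omega_X^{a^2}$. No correction factor appears, because a center has trivial central charge.
\item \emph{Cauchy theorem} \cite[Thm.~3.9]{BNRW16}. The numbers $N$ and $\delta$ are divisible by the same prime ideals of $\ZZ[\zeta_N]$.
\item \emph{Formal codegrees} \cite[Prop.~2.10, Thm.~2.13]{Ost15}. Let $E$ be an irreducible complex representation of $K(\D)$. Its formal codegree $f_E>0$ is the scalar by which $\sum_V\Tr_E(V)V^*$ acts on $E$. One has $\sum_E\dim(E)/f_E=1$. There are pairwise distinct $W_E\in\Delta$ with
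$$d_{W_E}=\delta/f_E,\qquad \omega_{W_E}=1,$$
and such that $F(Y)$ acts on $E$ by $s_{Y,W_E}/d_{W_E}$ for every $Y\in\Delta$. The definition of $f_E$ and the sum rule apply to any fusion ring.
\end{enumerate}

\begin{definition}
Let $R:=\sum_V d_V V\in K(\D)\otimes\Zbar$, the sum being over the simple objects of $\D$. For $j\in\ZZ$ set
$$\tau_j:=\sum_{X\in\Delta}d_X^2\,\omega_X^{\,j}.$$
\end{definition}

Thus $\tau_j$ is the trace of the $j$-th power of the twist on $\sum_Xd_XX$. Extending $\nu_j$ linearly, equation \eqref{eq:indicator} gives $\tau_j=\delta\,\nu_j(R)$ for $j\geq1$. In particular $\tau_1=\delta$.

\begin{remark}
If $\D$ is modular and $j=2$, then \eqref{eq:indicator} is Bantay's formula for the Frobenius--Schur indicator, that is, the vacuum channel of the trace formula in \cite{GiRe17}. The $\tau_j$ are the higher Gauss sums of \cite{NWZ19}.
\end{remark}

Part (i) of the next lemma is a special case of results in \cite{NWZ19}. Part (ii) adapts the congruence used by Kashina, Sommerh\"auser and Zhu \cite{KSZ06} to prove Cauchy's theorem for Hopf algebras.

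\begin{lemma}\label{lem:traces}
Assume that $\delta\in\ZZ$.
\begin{enumerate}[(i)]
\item If $ab\equiv1 \pmod N$, then $\sigma_a(\tau_j)=\tau_{jb}$. In particular, $\tau_j=\delta$ for every $j$ prime to $N$.
\item If $p$ is a prime dividing $\delta$, then $\nu_{pj}(R)^p\in p\,\Zbar$ for every $j\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (B), $\sigma_a(\tau_j)=\sum_Xd_{X^a}^2\,\omega_X^{aj}=\sum_Xd_{X^a}^2\,\omega_{X^a}^{jb}=\tau_{jb}$. The second statement follows since $\tau_1=\delta$ is rational.

(ii) Let $\rho$ be the rotation of $\Hom(\one,V^{\otimes pj})$. Its eigenvalues are roots of unity, so $\Tr(\rho)^p\equiv\Tr(\rho^p)$ modulo $p\Zbar$. Moreover, $\rho^p$ is the rotation attached to the object $V^{\otimes p}$. Hence $\nu_{pj}(V)^p\equiv\nu_j(V^{\otimes p})$.

The class of $F(X)$ is central in $K(\D)$, so $\nu_j(xy)=\nu_j(yx)$ by \eqref{eq:indicator}. Expand $R^p$ into words in the simple objects. The non-constant words fall into cyclic orbits of length $p$, and each orbit contributes an element of $p\Zbar$ to $\nu_j(R^p)$. Therefore
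$$\nu_{pj}(R)^p\equiv\sum_Vd_V^p\,\nu_j(V^{\otimes p})\equiv\nu_j(R^p)\pmod{p\Zbar}.$$
Finally, $VR=d_VR$ for every $V$, so $R^p=\delta^{p-1}R$ and the right-hand side lies in $p\Zbar$.
\end{proof}

Now let $\C$ be an arbitrary fusion category. Its global dimension is the sum of the squared norms $|V|^2$ of its simple objects. We pass to the \emph{pivotalization} $\Ct$, see \cite[Rmk.~3.1, Prop.~5.14]{ENO05} and \cite[Sec.~7.21]{EGNO15}. This is the $\ZZ/2$-equivariantization of $\C$ with respect to the double dual, and it has the following properties.
\begin{itemize}
\item $\Ct$ is spherical, and $\dim\Ct=2\dim\C$.
\item The subcategory $\Rep(\ZZ/2)$ of $\Ct$ lifts, with its usual symmetry, to $\Z(\Ct)$. Its nontrivial simple object $\varepsilon$ has $d_\varepsilon=-1$.
\item The forgetful functor $\Ct\to\C$ is a tensor functor. The simple objects of $\Ct$ are the two lifts $\widetilde V$, $\varepsilon\widetilde V$ of each simple object $V$ of $\C$, and $d_{\widetilde V}^2=|V|^2$.
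\end{itemize}
We fix one lift of each $V$ and write $d_V$ for its dimension. From now on $\D=\Ct$.

The self-braiding of $\varepsilon$ is the identity and $d_\varepsilon=-1$, so $\omega_\varepsilon=-1$. The monodromy of $\varepsilon$ with $X\in\Delta$ is the sign $s_{\varepsilon,X}/(d_\varepsilon d_X)$. Hence $\Delta=\Delta_+\sqcup\Delta_-$, where
$$\Delta_\pm:=\{X\in\Delta:\ s_{\varepsilon,X}=\pm d_X\}.$$
Both sets are stable under $X\mapsto\varepsilon X$, and the balancing equation gives
\begin{equation}\label{eq:pairs}
d_{\varepsilon X}=-d_X,\qquad \omega_{\varepsilon X}=\pm\,\omega_X\quad\text{for }X\in\Delta_\pm .
\end{equation}
The rows $\one$ and $\varepsilon$ of $s$ are orthogonal, so $\Delta_+$ and $\Delta_-$ contribute equally to $\sum_Xd_X^2=4(\dim\C)^2$.

\begin{definition}
Let $P:=\{X\in\Delta_+:\ d_X>0\}$ and $t_j:=\sum_{X\in P}d_X^2\,\omega_X^{\,j}$.
\end{definition}

By \eqref{eq:pairs} and the preceding observation,
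\begin{equation}\label{eq:tj}
t_0=(\dim\C)^2,\qquad \tau_j=2\,t_j\quad\text{for odd }j .
\end{equation}

Let $E$ be an irreducible representation of $K(\C)$ with formal codegree $f_E$. It pulls back to an irreducible representation of $K(\Ct)$, with formal codegree $2f_E$, on which $\varepsilon$ acts as $1$. By (D), we obtain pairwise distinct objects
\begin{equation}\label{eq:WE}
W_E\in P,\qquad \omega_{W_E}=1,\qquad d_{W_E}=y_E:=\frac{\dim\C}{f_E}.
\end{equation}

\begin{proposition}\label{prop:twist}
Let $\C$ be a fusion category whose global dimension is an odd prime $p$. Then $t_j=p$ for every integer $j$ not divisible by $p$, and
\begin{equation}\label{eq:multiplicity}
\sum_{X\in P,\ \omega_X=1}d_X^2\ \leq\ 2p-1 .
\end{equation}
\end{proposition}

\begin{proof}
We have $\delta=2p$, so $N=2^lp^k$ with $l,k\geq1$ by (C). Put $q:=p^k$. We show first that
\begin{equation}\label{eq:podd}
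\omega_X^{\,q}=1\quad\text{for every }X\in P .
\end{equation}

Let $a$ be prime to $N$, with $a\equiv1\pmod{2^l}$. Then $qa^{-1}\equiv q\pmod N$, so $\sigma_a$ fixes $\tau_q$ by Lemma \ref{lem:traces}(i). Hence the algebraic integer $\nu_q(R)=\tau_q/2p$ lies in $\QQ(\zeta_{2^l})$, where $p$ is unramified. By Lemma \ref{lem:traces}(ii), it is divisible by $p$. Since $\nu_q(R)=t_q/p$ by \eqref{eq:tj}, the number
$$\beta:=\frac{t_q}{p^2}=\sum_{X\in P}\frac{d_X^2}{p^2}\,\omega_X^{\,q}$$
is an algebraic integer.

The weights $d_X^2/p^2$ are totally positive and sum to $1$. Thus every conjugate of $\beta$ has modulus at most $1$. The $\omega_X^{\,q}$ are roots of unity of $2$-power order, so $t_q\equiv t_0=p^2$ modulo any prime above $2$, and $\beta\neq0$. The norm of $\beta$ is then a nonzero integer, which forces $|\beta|=1$. Equality in the triangle inequality shows that $\omega_X^{\,q}$ does not depend on $X\in P$. Its value is $1$ by \eqref{eq:WE}, and \eqref{eq:podd} is proved.

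Let $j$ be prime to $p$. By \eqref{eq:podd} we have $t_j=t_{j+q}$, so we may assume that $j$ is odd. Then $j$ is prime to $N$, and $t_j=\tau_j/2=p$ by Lemma \ref{lem:traces}(i).

It follows that
$$\sum_{X\in P}d_X^2\,\big|1+\omega_X+\dots+\omega_X^{p-1}\big|^2=\sum_{i,j=0}^{p-1}t_{i-j}=p\cdot p^2+p(p-1)\cdot p=p^2(2p-1).$$
All terms on the left are non-negative, and those with $\omega_X=1$ equal $p^2d_X^2$. This gives \eqref{eq:multiplicity}.
\end{proof}

\begin{remark}
If $k=1$, Fourier inversion determines all the multiplicities. Weighted by $d_X^2$, the eigenvalue $1$ occurs $2p-1$ times on $P$, and every other $p$-th root of unity occurs $p-1$ times. This is the counterpart of the formula for the multiplicities of the two braiding eigenvalues in \cite[Sec.~3.1]{GiRe17}. The Fej\'er kernel in the last step of the proof makes it unnecessary to know $k$. For bounds on $N$ when it is a prime power, see \cite{CPS24}.
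\end{remark}

\section{Applications}

In this section $\C$ is a fusion category of rank $r$, and sums over $V$ run over its simple objects. Let $L$ be the field generated by the $d_V$. It is a real abelian extension of $\QQ$, whose degree we denote by $m$. It contains $\dim\C$. It also contains the algebraic integers $y_E$, because they are dimensions of objects of $\Ct$.

\subsection{On the formal codegrees}

The objects $W_E$ have trivial twist, so Proposition \ref{prop:twist} restricts the fusion ring of $\C$.

\begin{proposition}\label{prop:excess}
If $\dim\C=p$ is an odd prime, then
\begin{equation}\label{eq:excess}
\sum_E\,(y_E-\dim E)^2\ \leq\ r-1,
\end{equation}
where $E$ runs over the irreducible representations of $K(\C)$.
\end{proposition}

\begin{proof}
By \eqref{eq:WE} and \eqref{eq:multiplicity} we have $\sum_Ey_E^2\leq2p-1$. The sum rule in (D) gives $\sum_Ey_E\dim E=p$. Finally, $\sum_E(\dim E)^2=r$ because $K(\C)\otimes\CC$ is semisimple. Expanding the square yields \eqref{eq:excess}.
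\end{proof}

\begin{remark}
The idea of bounding $\sum_Ef_E^{-2}$ by traces of the twist is due to Ostrik \cite[Thm.~2.21]{Ost15}, who obtained $\sum_Ef_E^{-2}\leq\frac12\big(1+1/\dim\C\big)$ for spherical $\C$. In prime dimension, the use of $p-1$ powers of the twist lowers the bound to $(2p-1)/p^2$.
\end{remark}

\subsection{On the rank}

To apply \eqref{eq:excess} we need an upper bound on $r$. It comes from the Galois conjugates of the dimension function. Norms and traces of dimensions were used for similar purposes in \cite{Ost19}, \cite{Sch21}; see also \cite{Sch26}.

\begin{lemma}\label{lem:gram}
Let $M$ be the $m\times r$ matrix with entries $\sigma(d_V)$, $\sigma\in\Gal(L/\QQ)$. Then
\begin{equation}\label{eq:gram}
\sum_V\sigma(d_V)\,\sigma'(d_V)=
\begin{cases}\sigma(\dim\C)&\text{if }\sigma=\sigma',\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In particular $m\leq r$. Moreover, $\Nm_{L/\QQ}(\dim\C)$ is the sum of the squares of the $m\times m$ minors of $M$, and each of these squares is a non-negative integer multiple of $\disc L$.
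\end{lemma}

\begin{proof}
The case $\sigma=\sigma'$ is the definition of $\dim\C$. Let $\sigma\neq\sigma'$. Applying $\sigma$ to the coefficients of $R$, we have $U\sigma(R)=\sigma(d_U)\sigma(R)$ for every simple object $U$ of $\Ct$. The character $\sigma'\circ d$ of $K(\Ct)$ differs from $\sigma\circ d$, so it vanishes on $\sigma(R)$. The two lifts of $V$ contribute equally to this value, which proves \eqref{eq:gram}.

Thus $MM^{t}$ is invertible, with determinant $\Nm_{L/\QQ}(\dim\C)$. The Cauchy--Binet formula expresses this determinant as the sum of the squared minors. Each squared minor is the discriminant of an $m$-tuple of integers of $L$, hence equals $\disc L>0$ times the square of an integer.
\end{proof}

The next lemma is a standard computation with Gaussian periods.

\begin{lemma}\label{lem:variance}
Let $p$ be a prime and $L'\subset\QQ(\zeta_p)$ a real subfield of degree $n$, with trace $\Tr$. If $\alpha\in L'$ is an irrational algebraic integer, then
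$$Q(\alpha):=\Tr(\alpha^2)-\frac1n(\Tr\alpha)^2\ \geq\ p\,\frac{n-1}{n}.$$
\end{lemma}

\begin{proof}
Let $h=(p-1)/n$. The Gaussian periods $\eta_1,\dots,\eta_n$ form an integral basis of $L'$, and $\Tr\eta_i=-1$. Since $L'$ is real, $\Tr(\eta_i^2)=p-h$ and $\Tr(\eta_i\eta_j)=-h$ for $i\neq j$. Write $\alpha=\sum_ic_i\eta_i$ with $c_i\in\ZZ$. Using $h+1/n=p/n$, we get
$$Q(\alpha)=p\sum_ic_i^2-\frac pn\Big(\sum_ic_i\Big)^2=\frac pn\sum_{i<j}(c_i-c_j)^2 .$$
As $\alpha$ is irrational, the $c_i$ are not all equal. So at least $n-1$ of the differences are nonzero.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $\dim\C=p$ be a prime. Then $r\leq p$. If $L\neq\QQ$, then $p$ is odd, $L\subset\QQ(\zeta_p)$, and
\begin{equation}\label{eq:rank}
r\ \leq\ m+\frac{p-1}{m}\ \leq\ \frac{p+3}{2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Tr=\Tr_{L/\QQ}$. By \eqref{eq:gram},
\begin{equation}\label{eq:twosums}
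\sum_V\Tr(d_V^2)=mp,\qquad \sum_V(\Tr d_V)^2=mp .
\end{equation}
The inequality of the arithmetic and geometric means gives $\Tr(d_V^2)\geq m$, with equality only if $d_V^2=1$. Hence $r\leq p$, as in \cite{Ost19}, and $r<p$ if $L\neq\QQ$.

Assume that $L\neq\QQ$. Then $2\leq m\leq r<p$, so $p$ is odd and does not divide $m$. By Lemma \ref{lem:gram}, $\disc L$ divides $p^m$. By the Kronecker--Weber theorem, $L$ lies in $\QQ(\zeta_{p^k})$ for some $k$. Its degree is prime to $p$, so $L\subset\QQ(\zeta_p)$. Since $L$ is real, $h:=(p-1)/m$ is even.

By \eqref{eq:twosums} we have $\sum_VQ(d_V)=(m-1)p$, and every term is non-negative. Lemma \ref{lem:variance} shows that at most $m$ of the $d_V$ are irrational. If $d_V$ is rational, then $(\Tr d_V)^2\geq m^2$. By the second sum in \eqref{eq:twosums}, there are at most $\lfloor p/m\rfloor=h$ such objects. Thus $r\leq m+h$. The last inequality in \eqref{eq:rank} is equivalent to $(m-2)(h-2)\geq0$.
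\end{proof}

\subsection{On the classification}

By \cite{Ost03}, the fusion categories of rank $2$ are the two pointed ones, $\Fib$ and $\YL$. The last two have the fusion rule $X\otimes X=\one\oplus X$. Put $\varphi=(1+\sqrt5)/2$. We begin by recognizing the exceptional category, which in the spherical case is the one found in \cite{Ost19}.

\begin{proposition}\label{prop:five}
Let $\C$ have rank $4$, $\dim\C=5$ and $\FPdim\C=5\varphi^2$. Assume that the Frobenius--Perron dimensions of its objects lie in $\QQ(\sqrt5)$. Then $\C\simeq\Fib\boxtimes\YL$.
\end{proposition}

\begin{proof}
A Frobenius--Perron dimension is at least as large as the modulus of its conjugate. So the three non-unit simple objects have Frobenius--Perron dimensions $(a_i+b_i\sqrt5)/2\geq1$, with integers $a_i,b_i\geq0$ of the same parity. The value of $\FPdim\C$ gives
$$\sum_i(a_i^2+5b_i^2)=26,\qquad\sum_ia_ib_i=5 .$$
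Each term of the first sum is at least $4$, hence at most $18$. Thus $(a_i,b_i)$ is one of $(2,0)$, $(4,0)$, $(1,1)$, $(3,1)$. By the second sum, the three objects $X$, $X'$, $Y$ have Frobenius--Perron dimensions $\varphi$, $\varphi$, $\varphi^2$.

We have $X\otimes X^*=\one\oplus U$, where $U$ is self-dual and $\FPdim U=\varphi$. So $U$ is $X$ or $X'$, and both of these objects are self-dual. Suppose that $U=X'$. Then $X\otimes X'$ contains $X$, with a complement of dimension $\varphi^2-\varphi=1$. This complement must be $\one$, which is impossible as $X'\not\cong X^*$. Hence $X\otimes X=\one\oplus X$, and likewise $X'\otimes X'=\one\oplus X'$. Now $\Hom(X\otimes X,X'\otimes X')$ is one-dimensional, so $X\otimes X'$ and $X'\otimes X$ are simple. Both are isomorphic to $Y$.

Let $\A$ and $\B$ be the fusion subcategories generated by $X$ and $X'$. The functors $-\otimes X'$ and $X'\otimes-$ from $\A$ to $\C$ are fully faithful and have the same essential image. They therefore define a tensor autoequivalence $G$ of $\A$, with coherent isomorphisms $X'\otimes A\cong G(A)\otimes X'$. Half-braidings of $X'$ with $\A$ correspond to monoidal isomorphisms from $G$ to the identity.

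There is exactly one such isomorphism. Indeed, $G$ fixes both simple objects, and its tensor structure consists of scalars $\mu$, $\lambda$ on the channels $\one$, $X$ of $X\otimes X$. The off-diagonal entries of the associator of $\Fib$ and $\YL$ are nonzero, so $\mu=\lambda^2$. A natural automorphism acting on $X$ by $\kappa$ changes $(\mu,\lambda)$ by the factors $(\kappa^2,\kappa)$, and exactly one value of $\kappa$ makes both scalars $1$. In the same way, $\one$ has a unique half-braiding with $\A$.

These two half-braidings extend additively to all objects of $\B$. There are no nonzero morphisms between objects of $\A$ and sums of copies of $X'$ and $Y$. Hence the product half-braiding on $X'\otimes X'=\one\oplus X'$ is block diagonal, and by uniqueness it is the additive one. It follows that $A\boxtimes B\mapsto A\otimes B$ is a tensor functor $\A\boxtimes\B\to\C$. It is bijective on simple objects, so it is an equivalence. Since $\dim\A\cdot\dim\B=5$, one factor is $\Fib$ and the other is $\YL$.
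\end{proof}

By the \emph{norm} of $\dim\C$ we mean the product of its distinct Galois conjugates. It equals $\dim\C$ when the latter is an integer.

\begin{theorem}\label{thm:main}
Let $\C$ be a fusion category over $\CC$ and let $p$ be a prime.
\begin{enumerate}[(i)]
\item If $\dim\C=p$, then either $\C\simeq\mathrm{Vec}_{\ZZ/p}^{\,\alpha}$ for some $3$-cocycle $\alpha$, or $p=5$ and $\C\simeq\Fib\boxtimes\YL$.
\item If $\dim\C$ is irrational and has norm $p$, then $p=5$ and $\C$ is $\Fib$ or $\YL$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $p=2$, then $r=2$ by Proposition \ref{prop:rank}, and $\C$ is pointed by \cite{Ost03}. Let $p$ be odd.

The character $\FPdim$ of $K(\C)$ has formal codegree $\FPdim\C$. Thus
$$y:=p/\FPdim\C$$
is one of the algebraic integers $y_E\in L$. We have $0<y\leq1$, because $\dim\C\leq\FPdim\C$ \cite[Prop.~8.21]{ENO05}. If $y$ is rational, then $y=1$ and $\FPdim\C=p$. In this case $\C\simeq\mathrm{Vec}_{\ZZ/p}^{\,\alpha}$ by \cite[Cor.~8.30]{ENO05}.

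Assume that $y$ has degree $n\geq2$, and let $y_1,\dots,y_n$ be its conjugates. Each $y_i$ equals $y_E$ for a Galois conjugate $E$ of the character $\FPdim$. In particular $y_i>0$. Since $L\neq\QQ$, Proposition \ref{prop:rank} applies and $\QQ(y)\subset\QQ(\zeta_p)$. We now combine Lemma \ref{lem:variance} for $\alpha=y-1\in\QQ(y)$ with \eqref{eq:excess} and \eqref{eq:rank}:
\begin{equation}\label{eq:squeeze}
p\,\frac{n-1}{n}\ \leq\ \sum_{i=1}^n(y_i-1)^2\ \leq\ \sum_E(y_E-\dim E)^2\ \leq\ r-1\ \leq\ \frac{p+1}{2}.
\end{equation}
If $n\geq3$, this gives $p\leq3$, which is incompatible with $n\mid p-1$. So $n=2$, $p\equiv1\pmod4$, and $y=(u-v\sqrt p)/2$ with integers $u\equiv v\pmod 2$, $v\neq0$. Then \eqref{eq:squeeze} yields
$$(u-2)^2+pv^2\ \leq\ p+1 .$$
Hence $v^2=1$ and $u\in\{1,3\}$. Both conjugates of $y$ are positive, so $u>\sqrt p$. The only possibility is $u=3$ and $p=5$. As $y\leq1$, we get $y=\varphi^{-2}$ and $\FPdim\C=5\varphi^2$.

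For these values the second and the last term of \eqref{eq:squeeze} both equal $3$. Consequently $r=4$, and $y_E=\dim E$ is rational for all but two of the representations $E$. So the character $\FPdim$ has exactly two Galois conjugates, and it takes values in $\QQ(\sqrt5)$. Proposition \ref{prop:five} completes the proof of (i).

(ii) Let $e\geq2$ be the degree of $\dim\C$, so that $\Nm_{L/\QQ}(\dim\C)=p^{m/e}$. By Lemma \ref{lem:gram}, $\disc L$ divides $p^{m/e}$. Hence $L$ lies in some $\QQ(\zeta_{p^k})$, the prime $p$ is totally ramified in $L$, and $p^{m-1}$ divides $\disc L$. From $m-1\leq m/e$ we get $m=e=2$ and $\disc L=p$.

By Lemma \ref{lem:gram} again, the $2\times r$ matrix $M$ has exactly one nonzero $2\times 2$ minor. All its columns are nonzero, so a third column would produce a second nonzero minor. Thus $r=2$, and the claim follows from \cite{Ost03}.
\end{proof}

\begin{remark}
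For spherical categories, part (ii) is covered by Schopieray's results on formal codegrees of square-free norm \cite{Sch21}. We have included it to obtain the complete list without a pivotal structure. Every category on the list is spherical, so a fusion category whose global dimension has prime norm always admits a spherical structure.
\end{remark}

The category $\Fib\boxtimes\YL$ has formal codegrees $5$, $5$, $5\varphi^{2}$, $5\varphi^{-2}$. It attains equality in \eqref{eq:multiplicity}, \eqref{eq:excess} and \eqref{eq:rank}, so none of these bounds can be lowered uniformly in $p$. For a composite dimension, Lemma \ref{lem:traces}(i) determines consecutive traces only below the smallest prime factor, and the argument above does not give a classification.

\end{document}
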